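\documentclass[10pt,journal,compsoc,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\ms}{\mathrm{MS}}
\newcommand{\rsi}{\mathrm{RSI}}
\newcommand{\poa}{\mathrm{PoA}}

\begin{document}

\title{A Direct Proof of the Structural Bound on\\ Efficiency Loss in Electric Power Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the networked supply function game of Lin and Bitar, who bound its price of anarchy by $1+\rho$, where $\rho$ depends only on the producers' market shares and residual supply indices. We prove this bound with one deviation per player: each producer switches to the bid that yields its efficient output, and the system operator moves toward the efficient dispatch. The proof needs no characterization of equilibria, no modified cost functions, no Lagrange multipliers, and no convexity of production costs. Like the original proof, it uses the nonnegativity of nodal supplies at equilibrium. We show that this property is automatic in radial networks. Contrary to a claim of Lin and Bitar, it can fail in a network with a loop, and the bound $1+\rho$ can then fail too. When equilibria with negative supplies are included, the best possible bound in terms of $\rho$ is $(1+\rho)^2$.
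\end{abstract}

\section{Introduction}

We consider a power market in which each producer submits a single number that selects its supply function, and an independent system operator (ISO) decides how much is produced at each node of a transmission network. Strategic bidding raises the cost of meeting demand. The main theorem of Lin and Bitar \cite[Thm.~1]{LB} limits this increase to a factor of
\[
1+\rho, \qquad \rho := \max_j \frac{\ms_j}{\rsi_j-1},
\]
where $\ms_j$ is the market share of producer $j$ and $\rsi_j$ is its residual supply index. In this paper, we derive the bound directly from the definition of Nash equilibrium.

\emph{Related Work:} \
The bidding mechanism is due to Johari and Tsitsiklis \cite{JT}, who obtain the bound $1+1/(N-2)$ for $N$ producers at one node. Xu, Li, and Low \cite{XLL} add production capacities, Lin and Bitar \cite{LB16,LB} add the network, and Ndrio, Alshehri, and Bose \cite{NAB} add strategic consumers. The proofs known to us in this line of work share one plan. They derive first-order conditions for the producers, integrate these into modified cost functions, and match Karush--Kuhn--Tucker conditions to show that an equilibrium solves a modified convex program. The bound is then obtained by comparing the modified costs with the true ones.

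Our proof draws on a different tradition. Summing the inequalities that come from well-chosen deviations is the method behind the smoothness framework \cite{R,ST}. Caragiannis and Voudouris \cite{CV} apply it to proportional allocation, using a deterministic deviation built from a player's optimal share and its rivals' bids. Correa, Schulz, and Stier-Moses bound efficiency loss by evaluating a variational inequality at the optimum \cite{CSS08}, and they study proportional allocation without concavity \cite{CSS13}. The view of a bidder as choosing a point on its residual demand curve is standard in supply function models \cite{KM}.

\emph{Our Contribution:} \
We observe that a producer's deviation to its efficient output produces the factor $1+\rho$ at once. This replaces the entire characterization of equilibria \cite[Prop.~1]{LB} in the proof of the bound (cf.\ Theorem~\ref{thm:main}).

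The statement of the bound also needs a correction. The game in \cite{LB} lets the ISO assign a negative supply to a node. It is asserted in \cite[Prop.~1]{LB} that this never happens at equilibrium, and the proof of \cite[Thm.~1]{LB} relies on that assertion. Theorem~\ref{thm:main} covers every equilibrium for which the assertion holds, on every network, with the same assumptions and the same constant. For the remaining equilibria the bound is false in general (Proposition~\ref{prop:example}). We prove that such equilibria do not occur in radial networks, and that they always satisfy the sharp bound $(1+\rho)^2$ (Proposition~\ref{prop:all}).

\emph{Organization:} \
Section~\ref{sec:model} recalls the game, and Section~\ref{sec:NE} contains the complete proof of the bound. Section~\ref{sec:loop} and the Appendix concern negative supplies, and are not used in that proof. Section~\ref{sec:conclusion} concludes.

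\emph{Notation:} \
We write $z^+=\max\{z,0\}$, $\mathbf 1$ for the all-ones vector, and $\partial^+ f$ for the right derivative of $f$. Vector inequalities hold entrywise. In expressions that involve a producer $j$, the index $i$ denotes its node.

\section{Model and Formulation}\label{sec:model}

The model is that of \cite[Sec.~2]{LB}.

\subsection{Supply, Demand, and Dispatch}

There are $n$ nodes, with inelastic demands $d\in\R^n_+$, and $N$ producers. Each producer is located at one node, and $\Nc_i$ is the set of producers at node $i$. Producer $j$ has capacity $X_j\ge0$ and cost function $C_j:\R\to\R$. We put $K_i:=\sum_{j\in\Nc_i}X_j$ and $C(x):=\sum_j C_j(x_j)$.

\begin{assumption}[Production Costs]\label{ass:cost}
Each $C_j$ is convex, zero on $(-\infty,0]$, and positive on $(0,\infty)$.
\end{assumption}

The net injections that the network can carry under DC power flow form the polytope $\Pc=\{y\in\R^n \mid \mathbf 1^\top y=0,\ Hy\le c\}$, where $H$ contains the shift factors and $c$ the line capacities. A production profile $x$ is \emph{feasible} if $0\le x_j\le X_j$ for all $j$ and its nodal totals $q_i=\sum_{j\in\Nc_i}x_j$ satisfy $q-d\in\Pc$. We fix an \emph{efficient} profile $x^*$, that is, a feasible profile of least cost, and denote its nodal totals by $q^*$.

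\subsection{Networked Supply Function Game}

All players move simultaneously. Producer $j$ bids $\theta_j\ge0$, which stands for the supply function $p\mapsto X_j-\theta_j/p$. The ISO chooses nodal supplies from the convex set
\[
\Xc_0:=\{q\in\R^n \mid q-d\in\Pc,\ \ q_i\le K_i \text{ for all } i,\ \ q_i=0 \text{ if } \Nc_i=\emptyset\}.
\]
With $\Theta_i:=\sum_{j\in\Nc_i}\theta_j$, the price and outputs at node $i$ are
\begin{equation}\label{eq:clear}
\begin{aligned}
p_i&=\Theta_i/(K_i-q_i), & x_j&=X_j-\theta_j/p_i, &&\text{if }\Theta_i>0,\\
p_i&=0, & x_j&=X_jq_i/K_i, &&\text{if }\Theta_i=0.
\end{aligned}
\end{equation}
In both cases the outputs at node $i$ sum to $q_i$. Producer $j$ maximizes its profit $p_ix_j-C_j(x_j)$. The ISO minimizes the reported cost $\sum_{j:\theta_j>0}\theta_j\log\big(X_j/(X_j-x_j)\big)$. After substituting \eqref{eq:clear} and dropping terms that do not involve $q$, its objective is the convex function
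\begin{equation}\label{eq:G}
G(q):=-\sum_{i:\,\Theta_i>0}\Theta_i\log(K_i-q_i), \qquad \text{for which}\quad \nabla G(q)=p .
\end{equation}
If $\Theta_i>0$ and $q_i=K_i$, both $p_i$ and $G(q)$ are read as $+\infty$.

\begin{definition}[Equilibrium and Price of Anarchy]
A pair $(q,\theta)\in\Xc_0\times\R_+^N$ is a \emph{Nash equilibrium} if no player gains by changing its strategy alone. The \emph{price of anarchy}, $\poa$, is the supremum of $C(x)/C(x^*)$ over the outputs $x$ of all Nash equilibria.
\end{definition}

\section{Nash Equilibrium}\label{sec:NE}

\subsection{Market Power Indices}

Let $q_i^{\max}:=\sup\{q_i \mid q\ge0,\ q-d\in\Pc\}$. As in \cite{LB}, we take this to be positive at every node with a producer, and define
\[
\ms_j:=\frac{\min\{X_j,q_i^{\max}\}}{q_i^{\max}},\qquad
\rsi_j:=\frac{K_i-X_j}{q_i^{\max}}.
\]

\begin{assumption}[No Pivotal Producer]\label{ass:rsi}
$\rsi_j>1$ for every $j$.
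\end{assumption}

In terms of capacities, the constant in the bound is
\begin{equation}\label{eq:rho}
\rho=\max_j\frac{\ms_j}{\rsi_j-1}=\max_j\frac{\min\{X_j,q_i^{\max}\}}{K_i-X_j-q_i^{\max}}.
\end{equation}

\subsection{Bounding the Efficiency Loss}

\begin{theorem}[Price of Anarchy]\label{thm:main}
Under Assumptions \ref{ass:cost}--\ref{ass:rsi}, the outputs $x$ of any Nash equilibrium $(q,\theta)$ with $q\ge0$ satisfy
\[
C(x)\le\left(1+\max_j\frac{\ms_j}{\rsi_j-1}\right)C(x^*).
\]
\end{theorem}

The proof asks less of the model than the statement does. From Assumption~\ref{ass:cost} it takes only that costs are nonnegative and vanish on $(-\infty,0]$. The bound therefore survives start-up costs and other nonconvexities, whenever an equilibrium exists. Also, the only deviations of the ISO that we use lie between $q$ and $q^*\ge0$. Hence the same proof gives $\poa\le1+\rho$, on every network, for the game in which the ISO is required to choose $q\ge0$.

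\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a producer $j\in\Nc_i$. Let $a:=K_i-X_j-q_i$ be its rivals' capacity in excess of the nodal supply, and let $b:=\Theta_i-\theta_j$ be their total bid. Since $q\ge0$, we have $q_i\le q_i^{\max}$. Thus $a>0$, and $x_j^*\le\min\{X_j,q_i^{\max}\}\le\rho a$ by \eqref{eq:rho}. Both cases of \eqref{eq:clear} give
\begin{equation}\label{eq:residual}
p_i\,(a+x_j)=b .
\end{equation}

For every $z\in[0,X_j]$, the equilibrium profit satisfies
\begin{equation}\label{eq:deviate}
p_ix_j-C_j(x_j)\ \ge\ \frac{bz}{a+z}-C_j(z).
\end{equation}
Indeed, if $b>0$, the bid $b(X_j-z)/(a+z)$ yields the price $b/(a+z)$ and the output $z$. If $b=0$, the right side is at most zero, while a bid $\varepsilon>0$ yields the profit $-\varepsilon a/(a+X_j)$, which tends to zero with $\varepsilon$.

Substituting \eqref{eq:residual} into \eqref{eq:deviate} and rearranging, we get
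\begin{equation}\label{eq:key}
p_i\,(z-x_j)\ \le\ \Big(1+\frac za\Big)\big(C_j(z)-C_j(x_j)\big).
\end{equation}
Take $z=x_j^*$. Since $0\le z/a\le\rho$ and costs are nonnegative,
\begin{equation}\label{eq:producer}
p_i\,(x_j^*-x_j)\ \le\ (1+\rho)\,C_j(x_j^*)-C_j(x_j).
\end{equation}

Finally, the ISO cannot lower $G$ by moving from $q$ toward $q^*\in\Xc_0$, so $p^\top(q^*-q)\ge0$ by \eqref{eq:G}. Summing \eqref{eq:producer} over all producers gives
\[
0\ \le\ p^\top(q^*-q)\ \le\ (1+\rho)\,C(x^*)-C(x). \qedhere
\]
\end{proof}

\subsection{Bounding the Price Markups}

Inequality \eqref{eq:key} also contains the upper bound on the Lerner index in \cite[Cor.~1]{LB}.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, if $p_i>0$ and $x_j<X_j$, then
\[
\frac{p_i-\partial^+C_j(x_j)}{p_i}\le\frac{\ms_j}{\ms_j+\rsi_j-1}.
\]
\end{corollary}

\begin{proof}
Taking $z=0$ in \eqref{eq:key} shows that every output at node $i$ is nonnegative. Hence $x_j\le\min\{X_j,q_i^{\max}\}$, and so $x_j/a\le\ms_j/(\rsi_j-1)$. Dividing \eqref{eq:key} by $z-x_j$ and letting $z\downarrow x_j$ gives $p_i\le(1+x_j/a)\,\partial^+C_j(x_j)$. The claim follows from the last two inequalities.
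\end{proof}

\section{A Loop Flow Counterexample}\label{sec:loop}

In this section, we show that the condition $q\ge0$ cannot be deleted from Theorem~\ref{thm:main}, and we determine what holds without it. The argument for this condition in \cite[App.~C, Part~2]{LB} applies a best-response lemma whose hypotheses already include $q\ge0$. It misses the following possibility. When all producers at a node bid zero, the ISO can withdraw power there at no reported cost, and in a network with a loop this can relieve a congested line.

\subsection{A Three-node Network}

\begin{proposition}[Failure under Negative Supply]\label{prop:example}
For every $r>0$, there are three-node games satisfying Assumptions \ref{ass:cost}--\ref{ass:rsi} with $\rho=r$ that have Nash equilibria for which $C(x)/C(x^*)$ exceeds any given number less than $(1+r)^2$.
\end{proposition}

\begin{proof}
Take $D>2r+1$, and put
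\[
X:=(1+1/r)D,\qquad L:=D-2r-1,\qquad \beta:=1-2r/D,\qquad s:=2(1-L/X).
\]
Let $0<\varepsilon<s$. The network is a triangle with equal reactances and $d=(0,0,D)$. The flows on lines $(1,2)$, $(1,3)$, and $(2,3)$ are $(q_1-q_2)/3$, $(2q_1+q_2)/3$, and $(q_1+2q_2)/3$. We give these lines capacities $D$, $D$, and $2r/3$, so that $q^{\max}=(2r,r,D)$. The ISO plays $q=(2r+2,\,-1,\,L)\in\Xc_0$. The producers and their bids are as follows.
\[
\begin{array}{c|c|c|c|c|c}
j & \text{node} & X_j & C_j(z) & \theta_j & x_j\\ \hline
1 & 1 & X & \varepsilon z^+ & X & 0\\
2 & 1 & 2r+2 & \beta z^+ & 0 & 2r+2\\
3,4 & 2 & X & z^+ & 0 & -1/2\\
5 & 3 & X & \max\{0,\ \varepsilon z,\ \varepsilon L+s(z-L)\} & 2(X-L) & L\\
6 & 3 & X & 2z^+ & 2X & 0
\end{array}
\]
The last column and the prices $p=(1,0,2)$ follow from \eqref{eq:clear}. In the order of the rows, the ratios in \eqref{eq:rho} are $r$, $2r/(X-2r)$, $r/(X-r)$, $r$, and $r$. As $X>2r+2$, Assumption~\ref{ass:rsi} holds and $\rho=r$.

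We check that each player responds optimally, with $a$ and $b$ as in the proof of Theorem~\ref{thm:main}.
\begin{itemize}
\item Every $\bar q\in\Xc_0$ satisfies $p^\top\bar q=2D-(\bar q_1+2\bar q_2)\ge2D-2r=p^\top q$. Since $G$ is convex with gradient $p$ at $q$, the ISO's choice is optimal.
\item Producer 1 has $a=b=0$. By \eqref{eq:residual}, its revenue is zero under every bid, so zero profit is optimal.
\item Producers 3 and 4 earn zero. A positive bid would give either of them the output $-(X+1)$ at a positive price, and hence a loss.
\item Producers 2, 5, and 6 have $a,b>0$. By \eqref{eq:residual}, any bid gives an output $z>-a$ and the profit $bz/(a+z)-C_j(z)$, which is concave in $z$. The slope of the revenue at $x_j$ is $p_ia/(a+x_j)$, which equals $\beta$, $s$, and $2$, respectively. Each of these is a subgradient of $C_j$ at $x_j$, so $x_j$ maximizes the profit.
\end{itemize}
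Thus $(q,\theta)$ is a Nash equilibrium. The profile in which producer 1 supplies $2r$, producer 5 supplies $L+1$, and the others supply nothing is feasible. Therefore
\[
\frac{C(x)}{C(x^*)}\ \ge\ \frac{(2r+2)\beta+\varepsilon L}{s+\varepsilon(D-1)}.
\]
Let $\varepsilon\to0$ and then $D\to\infty$. Since $\beta\to1$ and $s\to2/(1+r)$, the right side tends to $(1+r)^2$.
\end{proof}

For a numerical instance, take $r=1$, $D=20$, and $\varepsilon=0.01$. The equilibrium has $q=(4,-1,17)$ and costs $3.77$, while the efficient cost is at most $1.34$. The ratio exceeds $2.8$, although $1+\rho=2$.

\subsection{Bounds for All Equilibria}

The next result shows that the loop in this example is essential, and that no example is worse. Its proof is in the Appendix.

\begin{proposition}[Unrestricted Equilibria]\label{prop:all}
Suppose that Assumptions \ref{ass:cost}--\ref{ass:rsi} hold.
\begin{enumerate}
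\item[(i)] If the network is radial (a tree), then every Nash equilibrium has $q\ge0$, and so $\poa\le1+\rho$.
\item[(ii)] On every network, $\poa\le(1+\rho)^2$.
\end{enumerate}
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The bounds on efficiency loss and on price markups both follow from inequality \eqref{eq:key}, which says only that a producer does not prefer another point on its residual demand curve. We mention two questions that this paper leaves open. \emph{First}, we have not addressed the existence of equilibria. Since Theorem~\ref{thm:main} extends to nonconvex costs, it would be useful to know which such costs admit one. \emph{Second}, our deviations depend on the other players' strategies, so the usual extension of smoothness bounds to no-regret learning \cite{R} does not apply directly. We do not know whether the factor $1+\rho$ holds for such outcomes.

\appendices

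\section{Proof of Proposition \ref{prop:all}}

Let $(q,\theta)$ be any Nash equilibrium, and write $a_j:=K_i-X_j-q_i$. Part 1 extends \eqref{eq:key} to this setting. Parts 2 and 3 prove statements (i) and (ii).

\medskip
\emph{Part 1 (Deviation Inequalities):} \
First, $q_i<K_i$ at every node with a producer. Otherwise $G(q)\le G(q^*)<\infty$ forces $\Theta_i=0$. A producer at $i$ with positive capacity then sells its capacity at price zero, whereas a positive bid would make the price infinite. It follows that $G$ is differentiable at $q$, and that
\begin{equation}\label{eq:iso}
p^\top(\bar q-q)\ge0\qquad\text{for all }\bar q\in\Xc_0 .
\end{equation}

As the bid of producer $j$ tends to infinity, so does its price, while its output tends to $-a_j$. If $a_j<0$, its profit is unbounded (cf.\ \cite[Lemma~1]{NAB}). Hence $a_j\ge0$. We claim that
\begin{align}
C_j(x_j)&\le p_ix_j, \label{eq:A1}\\
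a_j\,p_i(z-x_j)&\le(a_j+z)\big(C_j(z)-C_j(x_j)\big) &&\text{for } 0\le z\le X_j, \label{eq:A2}\\
p_i(z-x_j)&\le C_j(z)-C_j(x_j) &&\text{for } 0\le z\le x_j. \label{eq:A3}
\end{align}
If $a_j>0$, the derivation of \eqref{eq:key} applies unchanged, and all three follow from \eqref{eq:key} because $C_j$ is nondecreasing. If $a_j=0$, then \eqref{eq:residual} shows that the revenue equals $b\ge0$ under every bid. Large bids drive the cost to zero, so $C_j(x_j)=0$, and again all three hold.

Summing \eqref{eq:A1} over $\Nc_i$ gives $p_iq_i\ge\sum_{j\in\Nc_i}C_j(x_j)$. The right side is nonnegative, and it is positive if $q_i>0$. Consequently,
\begin{equation}\label{eq:sign}
q_i<0\ \Longrightarrow\ p_i=0,\qquad\qquad q_i>0\ \Longrightarrow\ p_i>0 .
\end{equation}

\medskip
\emph{Part 2 (Radial Networks):} \
Suppose that the network is a tree and $q_i<0$. Then power flows into node $i$. Follow lines with positive flow upstream from $i$ until reaching a node $k$ with no inflow. This node has $q_k>d_k\ge0$. Lowering $q_k$ and raising $q_i$ by the same small amount reduces the flows along this path and changes no others, so the new profile lies in $\Xc_0$. But $p_k>0=p_i$ by \eqref{eq:sign}, which contradicts \eqref{eq:iso}. Hence $q\ge0$, and Theorem~\ref{thm:main} applies.

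\medskip
\emph{Part 3 (General Networks):} \
Put $\gamma:=1+\rho$, and let $E_i$ and $E_i^*$ be the total costs at node $i$ under $x$ and $x^*$. It suffices to show that
\begin{equation}\label{eq:node}
p_i(q_i^*-q_i)\le\gamma E_i^*-E_i/\gamma
\end{equation}
at each node with a producer, since summing and using \eqref{eq:iso} then gives $C(x)\le\gamma^2C(x^*)$. If $q_i\le q_i^{\max}$, then \eqref{eq:producer} holds for each $j\in\Nc_i$, and \eqref{eq:node} follows.

Now let $\delta:=q_i-q_i^{\max}>0$. By \eqref{eq:sign} and \eqref{eq:A1}, all outputs at node $i$ are nonnegative. For $j\in\Nc_i$, set
\[
u_j:=x_j^*-x_j,\qquad m_j:=\min\{X_j,q_i^{\max}\},\qquad w:=\min\{K_i-q_i,\,q_i^{\max}\}>0 .
\]
Then
\[
m_j\le\rho(a_j+\delta),\qquad a_j+m_j\ge w,\qquad \sum_{j\in\Nc_i}u_j^+\le w .
\]
The first inequality comes from \eqref{eq:rho}, the second from $a_j\ge0$, and the third from $u_j^+\le\min\{X_j-x_j,\,x_j^*\}$. If $u_j>0$, then \eqref{eq:A2} with $z=x_j^*\le m_j$ gives
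\[
p_iu_j-\gamma\big(C_j(x_j^*)-C_j(x_j)\big)\ \le\ p_iu_j\,\frac{m_j-\rho a_j}{a_j+m_j}\ \le\ \rho\,\delta\,p_i\,\frac{u_j}{w}.
\]
If $u_j\le0$, then \eqref{eq:A3} gives $p_iu_j\le C_j(x_j^*)-C_j(x_j)$. In both cases,
\[
p_iu_j\le\gamma\,C_j(x_j^*)-C_j(x_j)+\rho\,\delta\,p_i\,u_j^+/w .
\]
Sum over $j\in\Nc_i$ and use $\delta\le q_i-q_i^*$ to obtain
\[
p_i(q_i^*-q_i)\le\gamma E_i^*-E_i+\rho\,p_i(q_i-q_i^*).
\]
This rearranges to $p_i(q_i^*-q_i)\le E_i^*-E_i/\gamma$, which implies \eqref{eq:node}. \hfill$\square$

\end{document}
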